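# A short proof that few parallel schedules give makespan ratio 4/3 + ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Hellwig proved that an online algorithm which builds $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ schedules in parallel, and keeps the best one, can be $(4/3+\varepsilon)$-competitive for makespan minimization on any number of identical machines. We give a short, self-contained proof that needs only $O(\varepsilon^{-1}\log(2/\varepsilon))$ schedules. When the optimal makespan is known, we obtain the optimal ratio, exactly $4/3$, with a number of schedules bounded by an absolute constant.

## 1. Introduction

Jobs of positive size arrive one by one. Each must be assigned immediately and irrevocably to one of $m$ identical machines. The *load* of a machine is the total size of its jobs, and the *makespan* is the largest load. We write $\mathrm{OPT}$ for the optimal offline makespan.

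An algorithm with *parallel schedules* maintains several schedules, assigns every job in each of them, and outputs the best schedule at the end. It is *$\rho$-competitive* if this schedule always has makespan at most $\rho\cdot\mathrm{OPT}$. All algorithms here are deterministic.

### Previous results

Kellerer, Kotov, Speranza and Tuza [7] introduced the model. They showed that $4/3$ is the optimal ratio for two machines and two schedules. For general $m$, the best result we know is the main theorem of Albers and Hellwig [1]:

> For every $0<\varepsilon\le 1$ and every $m$, there is a $(4/3+\varepsilon)$-competitive algorithm that uses $(1/\varepsilon)^{O(\log(1/\varepsilon))}$ schedules.

They obtain bounds of the same form when $\mathrm{OPT}$ is known in advance. They also show that any ratio below $4/3$ requires more than $\lfloor m/3\rfloor$ schedules, even when $\mathrm{OPT}$ is known. Ratio $1+\varepsilon$ is attainable if the number of schedules, or equivalently the amount of advice, may grow with $m$ or with the input [1, 3, 8]. See Epstein [4] for a later account of the area. We know of no earlier simplification of the proof in [1].

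### What is new

**Theorem 1.** For every $0<\varepsilon\le1$ and every $m$, there is a $(4/3+\varepsilon)$-competitive algorithm that uses $O(\varepsilon^{-1}\log(2/\varepsilon))$ schedules. The implied constant is absolute, and the algorithm needs no advance information about the jobs.

This implies the theorem of Albers and Hellwig, and reduces the dependence on $1/\varepsilon$ from quasi-polynomial to nearly linear. We derive it from a statement in which $\varepsilon$ does not appear.

**Theorem 2.** There is an absolute constant $N$ such that, for every $m$, some algorithm with at most $N$ schedules achieves makespan at most $4/3$ on every input with $\mathrm{OPT}\le1$.

By the lower bound just quoted, the value $4/3$ in Theorem 2 is best possible. Our $N$ is very large and is not optimized, so the gain in the number of schedules is asymptotic as $\varepsilon\to0$.

### The idea

As in [1], we guess approximately which large jobs will arrive and book slots for them. A few machines are kept in reserve for the large jobs that the guess missed.

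In [1], a job is large if its size exceeds roughly $1/3$. Placing a small job can then use up all the room between $1$ and $4/3$, so the guess must become more accurate as $\varepsilon\to0$.

We put the threshold at $1/4$. This leaves a fixed slack of $1/12$, so a guess of fixed accuracy suffices and small jobs can be placed greedily. In exchange, the reserve machines must handle all sizes above $1/4$ online. Lemma 3 does this with three rules and a weight count.

Four parts of the original proof are no longer needed:

- the size classes tuned to $\varepsilon$;
- the special placement rule and invariant for small jobs;
- the separate algorithm for small $m$;
- the communication between schedules used to update guesses of $\mathrm{OPT}$.

Rounding sizes and describing machines by types is standard [6]. Integer weights similar to ours appear in work on bin stretching [2]. Section 4 uses the staggered guesses of [1], in the fixed-grid form that Epstein [4] used for preemptive scheduling. The proofs of Theorems 1 and 2 rely on no external result.

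## 2. Scheduling large jobs online

In Sections 2 and 3 all sizes are at most $1$. A job is *large* if its size exceeds $1/4$, and *small* otherwise. Large jobs have classes and weights:

| class | A | B | C | D |
|---|---|---|---|---|
| size | $(1/4,1/3]$ | $(1/3,1/2]$ | $(1/2,2/3]$ | $(2/3,1]$ |
| weight | 1 | 1 | 2 | 2 |

Suppose that some large jobs fit on $k$ machines with makespan at most $1$, and let $a,b,c,d$ be the numbers of jobs in the four classes. Then

$$
b+c+2d\le 2k \qquad\text{and}\qquad a+b+2c+2d\le 3k. \tag{1}
$$

It suffices to check this for one machine. The machine holds at most two jobs larger than $1/3$, and only one if it holds a D-job. This gives the first inequality. Each job's weight is less than four times its size, so the machine's total weight is an integer less than $4$. This gives the second.

**Lemma 3.** There is an online algorithm that, knowing only $k$, builds a single schedule on $k$ machines with the following guarantee. If the input consists of large jobs whose class counts satisfy (1), and $c$ is even, then the makespan is at most $4/3$.

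*Proof.* Arrange the machines in a row. Split each into a *main* of capacity $1$ and a *side* of capacity $1/3$. Initially all sides are *free*. Pair the C-jobs in order of arrival, which is possible because $c$ is even. The rules are:

1. If an A-job arrives while some side is free, it takes the leftmost free side.
2. If the first job of a C-pair arrives while some side is free, the pair claims the whole of the rightmost machine with a free side. Both jobs of the pair go there, and that side is no longer free.
3. All other jobs go to the mains, which are used from left to right. A job of weight $2$ gets its own main. Jobs of weight $1$ share mains two by two.

The jobs fit in the mains and sides assigned to them, and a C-pair has size at most $4/3$. So we only have to show that rule 3 never needs a claimed or nonexistent machine.

Rules 1 and 2 do not depend on the contents of the mains, so they are well defined on the whole input. They use up sides from opposite ends of the row. Hence, if $e$ machines are claimed in total, these are the last $e$ machines.

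Let $W$ be the total weight of the jobs left to rule 3. These jobs need the first $\lceil W/2\rceil$ mains, so it suffices to prove $W\le 2(k-e)$.

If some side is free at the end, then rules 1 and 2 took all A-jobs and all C-jobs. Thus $c=2e$, and

$$
W=b+2d\le 2k-c=2(k-e).
$$

Otherwise rule 1 took $k-e$ jobs of weight $1$, and rule 2 took $2e$ jobs of weight $2$. The total weight is at most $3k$, so

$$
W\le 3k-(k-e)-4e\le 2(k-e). \qquad\blacksquare
$$

## 3. Known optimum: proof of Theorem 2

Round the size of each large job up to a multiple of $1/72$. This preserves its class, because all class boundaries are multiples of $1/72$. A *type* is a multiset, possibly empty, of at most three rounded sizes. The number $T$ of types is an absolute constant.

**Plans.** Put $q=\lceil m/(50T)\rceil$. A *plan* assigns to each type $\tau$ an integer $x_\tau\ge0$ such that

$$
\sum_\tau x_\tau\le m \qquad\text{and}\qquad x_\tau\equiv 0\text{ or }1 \pmod{2q}\quad\text{for all }\tau.
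$$

Since $m/(2q)\le 25T$, each $x_\tau$ has at most $50T+2$ possible values. So there are at most $N=(50T+2)^T$ plans. We build one schedule for each plan.

**The schedule of a plan.** For each type $\tau$, set aside $x_\tau$ *planned* machines. Each of them gets one *slot* for each element of $\tau$, of that size. The remaining machines form the *reserve*.

The *booked load* of a planned machine is the total size of its slots, filled or not, plus the total size of the small jobs it has received. Jobs are placed as follows.

- A large job fills an empty slot of its rounded size, if there is one. Otherwise it is passed to the algorithm of Lemma 3, running on the reserve. If that algorithm breaks down, the jobs passed to it from then on are placed on arbitrary machines.
- A small job goes to a planned machine of least booked load, or anywhere if there is no planned machine.

We show that every input with $\mathrm{OPT}\le1$ has a plan whose schedule has makespan at most $4/3$.

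**Choice of the plan.** Fix an optimal schedule. Each of its machines holds at most three large jobs, whose rounded sizes form a type. Let $n_\tau$ be the number of its machines of type $\tau$. Write

$$
n_\tau=2q\,u_\tau+2v_\tau+\beta_\tau
$$

with integers $u_\tau\ge0$, $0\le v_\tau<q$ and $\beta_\tau\in\{0,1\}$. Then $x_\tau=n_\tau-2v_\tau$ defines a plan. Its reserve has

$$
k=\sum_\tau 2v_\tau\le 2T(q-1)<\frac m{25}
$$

machines, so it has $p=m-k>24m/25$ planned machines.

In the optimal schedule, *mark* $2v_\tau$ machines of each type $\tau$. The slots of the plan are then exactly the rounded sizes of the large jobs on the $p$ unmarked machines.

**Reserve machines.** For each rounded size, the number of jobs that find no slot equals the number of jobs of that rounded size on the $k$ marked machines. So the jobs passed to the reserve have the same class counts as the large jobs on the marked machines. These counts satisfy (1). Moreover $c$ is even, because an even number of machines of each type is marked. By Lemma 3, all these jobs are placed on the reserve, with makespan at most $4/3$.

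**Planned machines.** The load of a planned machine is at most its booked load, so it suffices to bound the latter. Rounding adds at most $3/72=1/24$ to each unmarked machine. Hence every booked load is initially at most $25/24$. The total size of all jobs is at most $m$, so at all times the booked loads sum to at most

$$
m+\frac p{24}\le\frac{25p}{24}+\frac p{24}=\frac{13}{12}\,p .
$$

Each small job therefore goes to a machine of booked load at most $13/12$, and raises it to at most $13/12+1/4=4/3$. Large jobs do not change booked loads. This proves Theorem 2. $\blacksquare$

## 4. Unknown optimum: proof of Theorem 1

**A safeguard.** Modify the algorithm of each plan as follows. As soon as it is about to create a load above $2$, it switches permanently to Graham's rule [5], which puts each job on a least loaded machine.

If $\mathrm{OPT}\le1$, then the least load and every job size are at most $1$. So every plan now has makespan at most $2$, and some plan still has makespan at most $4/3$.

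To run a plan *at scale $\gamma$* means to run it with all sizes divided by $\gamma$. For inputs with $\mathrm{OPT}\le\gamma$, the two bounds become $2\gamma$ and $4\gamma/3$.

**The algorithm.** Put

$$
\delta=\frac\varepsilon4,\qquad
h=\left\lceil\frac{\log(1+1/\delta)}{\log(1+\delta)}\right\rceil,\qquad
R=(1+\delta)^h\ge 1+\frac1\delta .
$$

For $r=0,\dots,h-1$, let $G_r=\{(1+\delta)^rR^{\,j}:j\in\mathbb Z\}$. These sets partition the integer powers of $1+\delta$. We keep one schedule for each pair $(r,x)$, where $x$ is a plan. This makes at most $hN=O(\varepsilon^{-1}\log(2/\varepsilon))$ schedules.

Schedule $(r,x)$ is built as follows. When job $t$ arrives, compute the optimal makespan $\mathrm{OPT}_t$ of jobs $1,\dots,t$. Let $\gamma_t$ be the least element of $G_r$ that is at least $\mathrm{OPT}_t$. The sequence $\gamma_t$ is nondecreasing and does not depend on $x$.

A *phase* is a maximal run of jobs with the same value of $\gamma_t$. In each phase, run plan $x$ afresh at scale $\gamma_t$, ignoring all jobs of earlier phases. The jobs of a phase, taken alone, have optimal makespan at most the scale of that phase.

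**Analysis.** Let $\gamma$ be the least integer power of $1+\delta$ that is at least $\mathrm{OPT}$, so that $\gamma<(1+\delta)\mathrm{OPT}$. Choose $r$ with $\gamma\in G_r$. For this $r$, the last phase has scale $\gamma$. Choose a plan $x$ that schedules the jobs of this last phase with makespan at most $4\gamma/3$.

The earlier phases have distinct scales among $\gamma/R,\gamma/R^2,\dots$. Each adds at most twice its scale to any machine. So schedule $(r,x)$ has makespan at most

$$
\frac43\gamma+\frac{2\gamma}{R-1}
\le\Big(\frac43+2\delta\Big)(1+\delta)\,\mathrm{OPT}
=\Big(\frac43+\frac{10}{3}\delta+2\delta^2\Big)\mathrm{OPT}
\le\Big(\frac43+\varepsilon\Big)\mathrm{OPT},
$$

where the last step uses $\delta=\varepsilon/4\le1/4$. This proves Theorem 1. $\blacksquare$

**Remark on running time.** The model does not restrict computation, but exact optima are not needed. For fixed $\delta$, the scheme of Hochbaum and Shmoys [6] finds in polynomial time a schedule whose makespan is within a factor $1+\delta$ of optimal. Replace $\mathrm{OPT}_t$ by the largest makespan that this scheme has returned on the prefixes seen so far. This value is nondecreasing in $t$ and lies between $\mathrm{OPT}_t$ and $(1+\delta)\mathrm{OPT}_t$. The analysis then loses one more factor of $1+\delta$, which is absorbed by halving $\varepsilon$. Thus, for fixed $\varepsilon$, Theorem 1 holds with a polynomial-time algorithm.
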